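\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Euler--VFP system in a bounded domain]
{Global stability and anelastic limit of the compressible
Euler--Vlasov--Fokker--Planck system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

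\begin{abstract}
Inviscid fluid-particle flows near equilibrium are well understood when there is no boundary. In a vessel, no well-posedness theory seems to be available, because the Euler equations need a Lipschitz drag force while the kinetic equation is singular at grazing velocities. We solve this problem near equilibrium for the compressible Euler--Vlasov--Fokker--Planck system in a smooth bounded domain of $\R^3$ with specular reflection. The domain need not be convex and the external potentials may be large. Small perturbations of the sedimentation equilibria of Carrillo and Goudon generate unique global solutions, which decay exponentially. The estimates are uniform in the Mach number $\e$ for ill-prepared data. They yield the global-in-time anelastic limit, with rate $\mathcal O(\e)$ for well-prepared data. The proof combines the relaxation structure of the drag with a Lipschitz estimate, up to the wall, for the velocity moments of the particle distribution.
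\end{abstract}

\maketitle

\section{Introduction}

\subsection{Our model}
Let $\Omega\subset\R^3$ be a smooth, bounded, connected domain with outer normal $n$. We study an inviscid gas, of density $\rho>0$ and velocity $u$, which carries Brownian particles with distribution function $F(t,x,v)\ge0$. The scaled Euler--Vlasov--Fokker--Planck (Euler--VFP) system of Carrillo and Goudon \cite{CG} reads
\begin{equation}\label{I1}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\e^{-2}\big(\nabla P(\rho)+\rho\nabla\Psi\big)=\int_{\R^3}(v-u)F\dd v,\\
&\partial_tF+v\cdot\nabla_xF-\nabla\Phi\cdot\nabla_vF=\dv_v\big((v-u)F+\nabla_vF\big).
\end{aligned}\right.
\end{equation}
The wall is impermeable and reflects the particles specularly:
\begin{equation}\label{BC}
u\cdot n=0,\qquad F(t,x,v)=F(t,x,v-2(v\cdot n)n)\qquad(x\in\partial\Omega).
\end{equation}
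The parameter $\e\in(0,1]$ is both the Mach number and the Froude number of the gas. The pressure $P$ is smooth with $P'>0$. The potentials $\Phi,\Psi\in C^\infty(\overline\Omega)$ describe, for instance, gravity and buoyancy, and are not assumed small.

Let $\mathfrak h'(\rho)=P'(\rho)/\rho$ and $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. We fix a sedimentation equilibrium $(\bar\rho,0,\mu^2M)$, where
\[
\mathfrak h(\bar\rho)+\Psi={\rm const},\qquad\bar\rho>0\ \text{ on }\overline\Omega,\qquad\mu=e^{-\Phi/2}.
\]
Set
\[
q=\frac{\mathfrak h(\rho)-\mathfrak h(\bar\rho)}\e,\quad F=\mu^2M+\mu\sqrt Mf,\quad a=\int\sqrt Mf\dd v,\quad b=\int v\sqrt Mf\dd v .
\]
Then $\rho=R(x,\e q)$ with $R(x,s)=\mathfrak h^{-1}(\mathfrak h(\bar\rho)+s)$, and \eqref{I1} becomes a system for $U=(q,u)$ and $f$:
\begin{equation}\label{A1}
\left\{\begin{aligned}
&A(x,\e q)(\partial_tq+u\cdot\nabla q)+\e^{-1}\dv(\bar\rho u)=q\,u\cdot B(x,\e q),\\
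&\partial_tu+u\cdot\nabla u+\e^{-1}\nabla q=G/\rho,\qquad G:=\mu(b-\mu u-au),\\
&\Pp f=u\cdot\D f+\mu u\cdot v\sqrt M .
\end{aligned}\right.
\end{equation}
Here $A=\bar\rho/P'(R)>0$ and $B=s^{-1}(\nabla\bar\rho-\bar\rho\nabla_xR/R)$ are smooth for small $|s|$, and
\[
\Pp=\partial_t+\mathcal T-\mathcal L,\quad\mathcal T=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v,\quad\mathcal L=\Delta_v-\frac{|v|^2}4+\frac32,\quad\D=\frac v2-\nabla_v .
\]
The formal limit as $\e\to0$ is the anelastic Euler--VFP system
\begin{equation}\label{A2}
\partial_tu+u\cdot\nabla u+\nabla\pi=G/\bar\rho,\qquad\dv(\bar\rho u)=0,\qquad\Pp f=u\cdot\D f+\mu u\cdot v\sqrt M ,
\end{equation}
with the same boundary conditions.

\subsection{Previous literature}
Carrillo and Goudon \cite{CG} identified the equilibria of \eqref{I1} and used the free energy to study their stability. That argument presupposes a solution and gives no rate of return to equilibrium.

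Without boundary and without potentials, small global solutions were constructed by Carrillo, Duan and Moussa \cite{CDM} for an incompressible inviscid fluid and by Duan and Liu \cite{DL} for a compressible one. For recent refinements, see Li, Ni, Shou and Wang \cite{LNSW} and Ni \cite{Ni}. Li, Ni and Zhang \cite{LNZ} obtained estimates in $H^3(\R^3)$ that are uniform in the Mach number, and proved the global low Mach number limit for well-prepared data. Their paper is our starting point.

The results that we know for domains with a boundary concern viscous fluids. Mellet and Vasseur \cite{MV} constructed weak solutions of the compressible Navier--Stokes--VFP system. Li, Liu and Yang \cite{LLY} obtained strong solutions near equilibrium and their exponential decay. With viscosity, the fluid velocity is smoother than the drag force. Without it, the vorticity is driven by $\nabla_x(a,b)$ and gains nothing.

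For the kinetic Fokker--Planck equation alone, specular reflection can be treated by flattening the wall and reflecting the solution \cite{GHJO,DGY}. Ros-Oton and Weidner \cite{RW} found the optimal boundary regularity for linear equations with regular coefficients. It corresponds to $5/3$ derivatives in $x$ on the H\"older scale. Hence one cannot expect to carry the $H^3$ energy method of \cite{CDM,DL,LNZ} over to a domain.

For the Euler equations alone, the low Mach number limit in domains was studied locally in time by Schochet \cite{Sc} and Alazard \cite{Al}. For the anelastic limit, see Masmoudi \cite{Ma}, Bresch and M\'etivier \cite{BM}, and the recent work of Ou and Wang \cite{OW} on viscous flows in bounded domains.

To our knowledge, the existence of strong solutions of \eqref{I1}--\eqref{BC} in a curved domain and the asymptotic stability of its equilibria have remained open, even for $\e=1$ and $\Phi=\Psi=0$.

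\subsection{Main results}
Let $\mathcal R_\Omega$ be the space of infinitesimal rigid motions tangent to $\partial\Omega$. It is trivial unless $\Omega$ has an axis of revolution. We assume that
\begin{equation}\label{H}
\zeta\cdot\nabla\Phi=\zeta\cdot\nabla\Psi=0\qquad\text{for all }\zeta\in\mathcal R_\Omega .
\end{equation}
The data must have the same conserved quantities as the equilibrium:
\begin{equation}\label{cons}
\int_\Omega(\rho_0-\bar\rho)\dd x=\int_\Omega\mu a_0\dd x=0,\qquad\int_\Omega\zeta\cdot(\rho_0u_0+\mu b_0)\dd x=0\quad(\zeta\in\mathcal R_\Omega).
\end{equation}
Let $(U^{(k)},f^{(k)})$ be the value of $(\e\partial_t)^k(U,f)$ at $t=0$, computed from \eqref{A1}. We call the data \emph{compatible} if $u^{(k)}$ is tangent to $\partial\Omega$ and $f^{(k)}$ is specular for $0\le k\le13$. For example, perturbations supported away from the wall are compatible.

\begin{thm}[Uniform global stability]\label{Th1}
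Assume \eqref{H}. There are an integer $s_0$ and constants $\delta_0,\lambda,C>0$, independent of $\e\in(0,1]$, with the following property. Suppose that the data are compatible, satisfy \eqref{cons} and $F_0\ge0$, and that
\[
\delta:=\|(q_0,u_0)\|_{H^{s_0}(\Omega)}+\|\jv^{s_0}f_0\|_{H^{s_0}(\Omega\times\R^3)}\le\delta_0 .
\]
Then \eqref{I1}--\eqref{BC} has a global solution with $\rho>0$ and $F\ge0$, and
\begin{gather}
\|(q,u)(t)\|_{W^{1,\infty}(\Omega)}+\|f(t)\|_{L^2_{x,v}}\le C\delta e^{-\lambda t},\label{T1}\\
\int_0^\infty e^{2\lambda t}\Big(\|(a,b)\|_{W^{1,\infty}(\Omega)}^2+\|f\|_{L^\infty_xL^2_v}^2+\|f\|_\nu^2\Big)\dd t\le C\delta^2.\label{T2}
\end{gather}
The solution is unique among those for which, on bounded time intervals, $(\log\rho,u)$ is Lipschitz and $f\in\mathcal W$.
\end{thm}

The norm $\|\cdot\|_\nu$ and the energy class $\mathcal W$ are defined in Section 2. The proof also controls twelve conormal derivatives; see Proposition \ref{Papriori}.

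Let $\mathbb P$ be the orthogonal projection of $L^2(\bar\rho\dd x)$ onto the fields with $\dv(\bar\rho u)=0$ and $u\cdot n=0$. Its kernel consists of the gradients.

\begin{thm}[Anelastic limit and global error estimate]\label{Th2}
Let $(q^\e,u^\e,f^\e)$ be solutions given by Theorem \ref{Th1}, and suppose that $\mathbb Pu_0^\e\to u_0$ and $f_0^\e\to f_0$ in $L^2$ as $\e\to0$. Then
\[
\mathbb Pu^\e\to u\ \text{ in }L^\infty(\R_+;L^2),\qquad f^\e\to f\ \text{ in }L^2(\R_+;L^2_{x,v}),\qquad u^\e-\mathbb Pu^\e\rightharpoonup0\ \text{ in }L^2(\R_+;L^2).
\]
The pair $(u,f)$ is the unique solution of \eqref{A2} with data $(u_0,f_0)$ such that $u\in L^\infty_tW^{1,\infty}$ and $f\in\mathcal W$. Moreover,
\begin{equation}\label{T3}
\sup_{t\ge0}\|(q^\e,u^\e-u,f^\e-f)(t)\|_{L^2}\le C\big(\e+\|(q_0^\e,u_0^\e-u_0,f_0^\e-f_0)\|_{L^2}\big).
\end{equation}
\end{thm}

\begin{rem}
For $\e=1$, Theorem \ref{Th1} gives the nonlinear asymptotic stability of the equilibria of \cite{CG}. For $\Psi=0$, Theorem \ref{Th2} provides global solutions of the incompressible Euler--VFP system in a bounded domain.
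\end{rem}

\begin{rem}
Condition \eqref{H} is empty for a domain without an axis of revolution. Under gravity it also allows a vessel whose only axis is vertical, but it excludes a ball. We do not treat diffuse or absorbing walls, and we have not tried to optimize $s_0$.
\end{rem}

\subsection{Strategies in our proofs}
We take two ideas from Li, Ni and Zhang \cite{LNZ}. The first, which builds on \cite{CDM,DL}, is to cancel the singular acoustic terms by symmetry and to recover the dissipation of $u$ from that of the relative velocity, here $b-\mu u$, and that of $b$. The second is to subtract the limit pressure from the acoustic variable in the error estimate.

In a domain, the first idea applies only to time derivatives. We implement it with elliptic test functions in the manner of \cite{EGKM,BCMT}. Spatial derivatives of the gas are then recovered from the equations and the vorticity, as in \cite{Sc,Al}. We do this in conormal spaces with a single normal derivative, following \cite{MR,MRS}. The scheme needs $\nabla_x(a,b)$ in $L^2$ and in $L^\infty$ up to the wall, and our main task is to prove this. We use three observations.

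First, we differentiate the kinetic equation along the tangent lifts of vector fields whose flows preserve the wall and its normal direction. Such lifts are familiar in kinetic theory for Killing fields \cite{FJS}. Our fields are not Killing. Nevertheless, their lifts preserve specular reflection, and their commutators with $\Pp$ contain no derivative in $t$ or $x$. This allows curved walls and ill-prepared data at the same time.

Second, after reflection across the wall, curvature and gravity produce a source with a jump. Velocity averaging gains one derivative, which falls just short of a Lipschitz bound. However, the jump is odd in the normal velocity, so it vanishes at grazing velocities. This removes the logarithmic divergence; see Lemma \ref{Lmom}.

Third, the high norm of the moments is bounded by an arbitrarily small multiple of the high norm of $u$, plus norms of time derivatives. Hence neither the curvature nor the potentials have to be small.

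\subsection{Outline of this paper}
Section 2 contains notation and basic lemmas. Section 3 proves the regularity of the moments. Theorems \ref{Th1} and \ref{Th2} are proved in Sections 4 and 5, respectively.

\section{Preliminaries}

\subsection{Notations}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$ or $L^2(\Omega\times\R^3)$. Unless stated otherwise, constants do not depend on $\e$ or on the final time $T$. For $0\le\lambda\le1$ we set $L^2_\lambda=L^2((-\infty,T);e^{2\lambda t}\dd t)$.

Near the wall we use the coordinates
\[
x=X(y,z)=X(y,0)-z\,n(X(y,0)),\qquad v=DX(\xi)w,\qquad\xi=(y,z),\quad w=(w',w_3).
\]
Specular reflection becomes $w_3\mapsto-w_3$, and
\begin{equation}\label{chart}
v\cdot\nabla_x=w\cdot\nabla_\xi+Q(\xi,w)\cdot\nabla_w,\qquad\Delta_v=\partial_{w_3}^2+\mathbf g(\xi):\nabla_{w'}^2,
\end{equation}
where $Q$ is quadratic in $w$ and $\mathbf g$ is positive definite. The \emph{mirror extension} $\varphi^e$ of a function on $\{z>0\}$ is its extension invariant under $(z,w_3)\mapsto(-z,-w_3)$.

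Fix finitely many charts $\mathcal O\times[0,z_1)$ covering $\partial\Omega$, each relatively compact in a larger chart. Let $\zeta_1,\dots,\zeta_r$ be the vector fields
\[
\theta(y)\vartheta(z)\partial_{y_i},\qquad\vartheta(z)z\partial_z,\qquad\chi_0\partial_{x_i}.
\]
The cutoffs $\theta,\vartheta$ equal $1$ on the smaller chart and are supported in the larger one. The function $\chi_0\in C_c^\infty(\Omega)$ equals $1$ at distance at least $z_1/2$ from the wall. Every smooth field tangent to $\partial\Omega$ is a combination of the $\zeta_i$ with smooth coefficients. Put
\[
Z_0=\e\partial_t,\qquad Z_i=\zeta_i\cdot\nabla_x+\big((v\cdot\nabla_x)\zeta_i\big)\cdot\nabla_v .
\]
We write $Z^\alpha$ for any product of $|\alpha|$ of these operators. If $X_s$ is the flow of $\zeta_i$, then $Z_i$ generates $(x,v)\mapsto(X_s(x),DX_s(x)v)$. This flow commutes with specular reflection, because near the wall $X_s$ acts on $y$ and $z$ separately. In each smaller chart, the family contains the commuting operators
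\begin{equation}\label{Gamma}
\Gamma=(Z_0,\partial_{y_1},\partial_{y_2},\Gamma_3),\qquad\Gamma_3=z\partial_z+w_3\partial_{w_3}.
\end{equation}

For functions of $(t,x)$ we define, at each fixed time,
\begin{gather*}
\|\varphi\|_m=\sum_{|\alpha|\le m}\|Z^\alpha\varphi\|,\qquad\|\varphi\|_{m,\infty}=\sum_{|\alpha|\le m}\|Z^\alpha\varphi\|_{L^\infty},\qquad E(\varphi)=\sum_{k\le12}\|Z_0^k\varphi\|,\\
\N(\varphi)=\|\varphi\|_{12}+\|\nabla\varphi\|_{11}+\|\nabla\varphi\|_{6,\infty},\qquad|\varphi|_\flat=\sum_{|\alpha|\le11}\|Z^\alpha\varphi\|_{H^{3/5}}+\|\varphi\|_{6,\infty}.
\end{gather*}
We also use $E$ for functions of $(t,x,v)$.

\subsection{Macro-micro decomposition}
Let $\|f\|_\nu^2=\|\nabla_vf\|^2+\|\jv f\|^2$. We denote the corresponding space by $H_\nu$ and its dual by $H_\nu^*$. With $\mathbf Pf=(a+b\cdot v)\sqrt M$, the Hermite expansion of $\mathcal L$ gives a constant $\lambda_0>0$ such that
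\begin{equation}\label{coer}
(-\mathcal Lf,f)\ge\|b\|^2+\lambda_0\|(\mathbf I-\mathbf P)f\|_\nu^2 .
\end{equation}
On a given time interval, $\mathcal W$ is the space of $f\in L^2_tH_\nu$ for which there is $H\in L^2_tH_\nu^*$ with
\[
-\int\big(f,(\partial_t+v\cdot\nabla_x)\varphi\big)\dd t=\int(H,\varphi)\dd t
\]
for all Lipschitz specular $\varphi$ that are compactly supported in $(t,v)$. We then write $(\partial_t+v\cdot\nabla_x)f=H$. Kinetic equations and their boundary condition are understood in this sense.

\subsection{Some useful lemmas}

\begin{lem}\label{Lcon}
\begin{enumerate}
\item[(i)] We have $\|\varphi\|_{9,\infty}\lesssim\|\varphi\|_{11}+\|\nabla\varphi\|_{11}$ and $\N(\varphi\psi)\lesssim\N(\varphi)\N(\psi)$. If $J$ is smooth, $J(x,0)=0$ and $\N(\varphi)$ is small, then $\N(J(x,\varphi))\lesssim\N(\varphi)$.
\item[(ii)] For every $\eta>0$, $|\varphi|_\flat\le\eta\N(\varphi)+C_\eta E(\varphi)$.
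\item[(iii)] If $u\cdot n=0$, then $u=\sum u^i\zeta_i$ with $\|u^i\|_{11}+\|u^i\|_{6,\infty}\lesssim\N(u)$.
\item[(iv)] If $u\cdot n=0$, then, with sums over products of $Z_1,\dots,Z_r$ only,
\[
\sum_{|\alpha|\le j}\|Z^\alpha u\|_{H^1}\lesssim\sum_{|\alpha|\le j}\|Z^\alpha(u,\dv u,\curl u)\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use $H^2_yH^1_z\subset L^\infty$ near the wall and $H^2\subset L^\infty$ inside. In each term of the Leibniz and chain rules, all factors but one carry at most six operators $Z$. We estimate those factors in $L^\infty$.

(ii) The embeddings $H^1\subset H^{3/5}$ and $W^{1,\infty}\subset L^\infty$ are compact, and $\|Z^\alpha\varphi\|_{H^{-12}}\lesssim E(\varphi)$. The claim follows from Ehrling's lemma.

(iii) In a chart, the coefficient of $z\partial_z$ is $\int_0^1(\partial_zu^z)(y,sz)\dd s$, where $u^z$ is the $z$-component of $u$. This averaging operator commutes with $\Gamma$ and is bounded on $L^2$ and $L^\infty$.

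(iv) The case $j=0$ is the classical div-curl estimate. The bracket $[\zeta_i,u]=Z_iu-u\cdot\nabla\zeta_i$ is again tangent to $\partial\Omega$. Its divergence and curl differ from $Z_i\dv u$ and $Z_i\curl u$ by first-order expressions in $u$. Now use induction on $j$.
\end{proof}

Write $\nabla^s$ for the symmetric gradient and $V=\{W\in H^1(\Omega)^3:W\cdot n=0\}$. The next lemma combines Korn's inequality with elliptic regularity.

\begin{lem}[{\cite{DV}, \cite[Section 2]{BCMT}}]\label{LLame}
If $W\in V$ is orthogonal to $\mathcal R_\Omega$ in $L^2$, then $\|W\|_{H^1}\lesssim\|\nabla^sW\|$. For each $\Xi\in L^2$ orthogonal to $\mathcal R_\Omega$, there is exactly one such $W$ with $-\dv\nabla^sW=\Xi$ and $(\nabla^sW)n\parallel n$ on $\partial\Omega$. It satisfies $\|W\|_{H^2}\lesssim\|\Xi\|$.
\end{lem}

\begin{lem}\label{LW}
\begin{enumerate}
\item[(i)] If $f\in\mathcal W$, then $(\partial_t+w\cdot\nabla_\xi)f^e=(H-Q\cdot\nabla_wf)^e$ in the sense of distributions in each doubled chart.
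\item[(ii)] Smooth specular functions with bounded support in $v$ are dense in $\mathcal W$. Hence $\mathcal W\subset C_tL^2$ and $\ddt\|f\|^2=2(H,f)$. Likewise, $\ddt\|\min(f,0)\|^2=2(H,\min(f,0))$.
\item[(iii)] Let $|u|\le1$ and $l\ge0$. Let $\jv^lS\in L^2_tH^*_\nu$ vanish for $t\le-1$. Then $(\Pp-u\cdot\D)f=S$ has a unique solution $f\in\mathcal W$ vanishing for $t\le-1$, and
\begin{equation}\label{wen}
\ddt\|\jv^lf\|^2+c\|\jv^lf\|_\nu^2\le C_l\|\jv^lf\|^2+2(S,\jv^{2l}f).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any test function $\varphi$ in the doubled chart, $\varphi(z,w_3)+\varphi(-z,-w_3)$ is specular. The operator $\partial_t+w\cdot\nabla_\xi$ commutes with the reflection. The Jacobian of the change of variables depends only on $\xi$, so it can be absorbed into the test function.

(ii) Cut off in $|v|$ and apply a partition of unity in $x$. Mollify $f^e$ with a kernel invariant under the reflection. The resulting functions are smooth and specular. By (i) and Friedrichs' lemma, they converge together with their transport derivatives. The two identities hold for the approximations and pass to the limit.

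(iii) The inequality follows from (ii), applied with bounded radial approximations of the weight. It implies uniqueness. After multiplication by $e^{-Ct}$, the weak formulation is coercive on specular test functions that vanish at the final time. Existence therefore follows from J.-L. Lions' representation theorem.
\end{proof}

\section{Regularity of the particle moments up to the wall}

\subsection{Estimates for the Kolmogorov operator}
In this subsection $z,w\in\R^d$, where $d\in\{1,3\}$. Let
\[
\K_\kappa=\partial_t+w\cdot\nabla_z-\kappa\Delta_w+1,\qquad\K=\K_1 .
\]
With $(k,p)$ dual to $(z,w)$, the causal inverse is given by
\begin{equation}\label{Duh}
\widehat{\K_\kappa^{-1}h}(t,k,p)=\int_0^\infty e^{-\tau-\kappa I}\,\hat h(t-\tau,k,p+\tau k)\dd\tau,\qquad I=\int_0^\tau|p+\tau'k|^2\dd\tau' .
\end{equation}
Let $\mathbf H^s$ be the Sobolev space with Fourier weight $(1+|p|+|k|^{1/3})^s$. For $s\ge0$ it equals $H^{s/3}_zL^2_w\cap L^2_zH^s_w$. The first estimate is classical (compare \cite{Bo}).

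\begin{lem}\label{LKol}
For every $s\in\R$, $\K^{-1}$ is bounded from $L^2_t\mathbf H^s$ to $L^2_t\mathbf H^{s+2}$.
\end{lem}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the values of $1+|p|+|k|^{1/3}$ at $p$ and at $p'=p+\tau k$. We have $I\ge\tau(|p|^2+|p'|^2)/6$ and $I\ge\tau^3|k|^2/12$. Hence $\tau+I\ge c\tau(\Lambda^2+\Lambda'^2)-C$. Both $\Lambda/\Lambda'$ and $\Lambda'/\Lambda$ are at most $1+\tau|k|^{2/3}$. Therefore
\[
\Lambda^{s+2}\Lambda'^{-s}e^{-\tau-I}\lesssim\min\big(\Lambda^2e^{-c'\tau\Lambda^2},\Lambda'^2e^{-c'\tau\Lambda'^2}\big).
\]
The integral in $\tau$ is uniformly bounded, both for fixed $p$ and for fixed $p'$. Schur's test in $(t,p)$ completes the proof.
\end{proof}

By Lemma \ref{LW}(i), a localized mirror extension of $f\in\mathcal W$ is mapped by $\K$, with $d=3$, into $L^2H^{-1}_w$. The case $s=-1$ thus gives, for each ball $B_L\subset\R^3_v$ and each $f\in\mathcal W$ vanishing for $t\le-1$,
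\begin{equation}\label{hypo}
\|f\|_{L^2_\lambda H^{1/3}(\Omega\times B_L)}\le C_L\big(\|f\|_{L^2_\lambda H_\nu}+\|(\partial_t+v\cdot\nabla_x)f\|_{L^2_\lambda H_\nu^*}\big).
\end{equation}

The next lemma is the central estimate. It allows $h^e$ to jump at $z=0$, and it requires no regularity in time.

\begin{lem}\label{Lmom}
Let $d=1$, $\psi\in\mathcal S(\R)$ and $\Gamma_3=z\partial_z+w\partial_w$. For $h$ defined on $\{z>0\}$, put $m=\int\psi(w)\K^{-1}h^e\dd w$. Then, for every $j\ge0$,
\begin{align}
\|\partial_z(z\partial_z)^jm\|_{L^2_{t,z}}&\lesssim\sum_{i\le j}\|\Gamma_3^ih\|_{L^2_{t,z}H^1_w},\label{m2}\\
\|\partial_z(z\partial_z)^jm\|_{L^2_tL^\infty_z}&\lesssim\sum_{i\le j}\|\Gamma_3^ih\|_{L^2_tH^{3/5}_z(\R_+;H^{3/5}_w)}.\label{minf}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1. Reduction to $j=0$.} For $h$ on the whole line, put $\mathfrak M_\kappa[h,\psi]=\int\psi\K_\kappa^{-1}h\dd w$. The dilation $(z,w)\mapsto(rz,rw)$ conjugates $\K_\kappa$ to $\K_{\kappa/r^2}$. Differentiating at $r=1$, we get
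\[
z\partial_z\mathfrak M_\kappa[h,\psi]=\mathfrak M_\kappa[\Gamma_3h,\psi]+\mathfrak M_\kappa[h,(w\psi)']-2\kappa\partial_\kappa\mathfrak M_\kappa[h,\psi].
\]
Dilations commute with the mirror extension. It therefore suffices to treat $j=0$ for each of the operators $\mathfrak Mh=\partial_\kappa^i\mathfrak M_\kappa[h,\psi]|_{\kappa=1}$.

\emph{Step 2. Gain of one derivative.} The function $I^ie^{-I}$ is bounded. We use \eqref{Duh}, Minkowski's inequality and the substitution $\tau\mapsto p+\tau k$ to obtain
\[
|k|\,\|\widehat{\mathfrak Mh}(\cdot,k)\|_{L^2_t}\lesssim\|\hat\psi\|_{L^1}\int_\R\|\hat h(\cdot,k,p)\|_{L^2_t}\dd p\lesssim\|\langle p\rangle^{3/5}\hat h(\cdot,k,\cdot)\|_{L^2_{t,p}}.
\]
Thus, for every real $s$,
\begin{equation}\label{gain}
\|\partial_z\mathfrak Mh\|_{L^2_tH^s_z}\lesssim\|h\|_{L^2_tH^s_z(\R;H^{3/5}_w)}.
\end{equation}
The case $s=0$ proves \eqref{m2}.

\emph{Step 3. The jump.} Let $\mathfrak j(t,w)$ be the odd part in $w$ of the trace $h(t,0,w)$. Put $h^J={\rm sgn}(z)e^{-|z|}\mathfrak j$. The two traces of $h^e-h^J$ at $z=0$ agree, so $h^e-h^J\in L^2_tH^{3/5}_z(\R;H^{3/5}_w)$. Its contribution to \eqref{minf} is controlled by \eqref{gain} and the embedding $H^{3/5}(\R)\subset L^\infty$.

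Next, $\partial_zh^J=(2\delta_{z=0}-e^{-|z|})\mathfrak j$, and $\mathfrak M$ commutes with convolution in $z$. So it remains to bound $\mathfrak M(\delta_{z=0}\mathfrak j)$ in $L^2_tL^\infty_z$. Since $\mathfrak j(t,0)=0$,
\[
|\mathfrak j(t,w)|\lesssim J(t)|w|^{1/10},\qquad J(t)=\|\mathfrak j(t)\|_{H^{3/5}_w}.
\]
By the trace theorem, $\|J\|_{L^2}$ is bounded by the right-hand side of \eqref{minf}. The kernel of $\K_\kappa^{-1}$ from $(0,\tilde w)$ to $(z,w)$ after time $\tau$ is
\[
\frac{\sqrt3\,e^{-\tau}}{2\pi\kappa\tau^2}\exp\Big(-\frac{(w-\tilde w)^2}{4\kappa\tau}-\frac{3(z-\tau(w+\tilde w)/2)^2}{\kappa\tau^3}\Big).
\]
Each of its $\kappa$-derivatives at $\kappa=1$ is bounded by
\[
Ce^{-\tau}\tau^{-2}\exp\big(-c(w-\tilde w)^2/\tau-c(z-\tau\tilde w)^2/\tau^3\big).
\]
We integrate in $w$, using $|\psi(w)|\lesssim\langle\tilde w\rangle^{-2}\langle w-\tilde w\rangle^2$, and substitute $\tilde w=z/\tau+\sqrt\tau\,Y$. The function $\phi(w)=|w|^{1/10}\langle w\rangle^{-2}$ is H\"older continuous of order $1/10$. Hence
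\begin{align*}
|\mathfrak M(\delta_{z=0}\mathfrak j)(t,z)|&\lesssim\int_0^\infty\frac{e^{-\tau/2}}\tau J(t-\tau)\int_\R e^{-cY^2}\phi\Big(\frac z\tau+\sqrt\tau\,Y\Big)\dd Y\dd\tau\\
&\lesssim\int_0^\infty\Big[\frac1{|z|}\Big(1+\frac\tau{|z|}\Big)^{-11/10}+\tau^{-19/20}e^{-\tau/2}\Big]J(t-\tau)\dd\tau .
\end{align*}
The bracket is decreasing in $\tau$, and its integral does not depend on $z$. Thus the last expression is bounded, uniformly in $z$, by the Hardy--Littlewood maximal function of $J$. The maximal inequality in $L^2_t$ gives \eqref{minf}.
\end{proof}

\subsection{Normal derivatives}
For the rest of this section, $f\in\mathcal W$ is the solution on $(-\infty,T)$ of
\begin{equation}\label{kin}
(\Pp-u\cdot\D)f=S:=\mu u\cdot v\sqrt M+S_0,\qquad f=0\ \text{ for }t\le-1 .
\end{equation}
The given field $u$ vanishes for $t\le-1$ and satisfies $\sup_t\N(u)\le\sigma$, where $\sigma$ is a small constant. The source $S_0$ is supported in $-1\le t\le0$, and
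\begin{equation}\label{S0}
\sup_t\|\jv^{s_1}Z_0^kS_0\|_{H^{s_1}(\Omega\times\R^3)}\lesssim\delta\qquad(k\le12)
\end{equation}
for a sufficiently large fixed integer $s_1$. This source will encode the initial data. Put
\[
\mathbf R_{m,l}=\sum_{|\alpha|\le m}\|\jv^lZ^\alpha f\|_{L^2_\lambda H_\nu}+\big\||u|_\flat\big\|_{L^2_\lambda}+\delta .
\]

\begin{lem}\label{Lnor}
There is an absolute constant $l_0\ge1$ such that
\[
\|f\|_{L^2_\lambda L^\infty_xL^2_v}\lesssim\mathbf R_{11,l_0},\qquad\|\N(a,b)\|_{L^2_\lambda}\lesssim\mathbf R_{12,0}.
\]
\end{lem}

\begin{proof}
Replacing $f$ by $e^{\lambda t}f$ only adds a constant to the zero-order coefficient of the equation, so we omit the time weight. Integration by parts in $v$ bounds $\|(a,b)\|_{12}$. Away from the wall, both claims then follow from Sobolev's embedding.

In a chart, \eqref{kin} becomes $\K f=h$, where $\K$ acts in $(t,z,w_3)$ and
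\begin{equation}\label{h}
h=-w'\cdot\nabla_yf+\mathbf g:\nabla^2_{w'}f+\mathbf b\cdot\nabla_wf+\mathbf cf+S .
\end{equation}
Here $\mathbf b$ and $\mathbf c$ are polynomials in $w$ of degree at most two. Their coefficients are smooth in $\xi$ and affine in $u$. Put
\[
f_{\alpha,j}=\nabla^j_{w'}\Gamma^\alpha f,\qquad h_{\alpha,j}=\nabla_{w'}^j\Gamma^\alpha h,\qquad o=|\alpha|+j/2 .
\]
All these derivatives commute with the mirror extension.

Fix $m\in\{11,12\}$ and $l\ge0$. For a space $Y$ of functions of $(z,w_3)\in\R_+\times\R$, we write $\varphi\in Y$ if
\[
\|\chi\langle w\rangle^{l-l'}\varphi\|_{L^2_{t,y,w'}Y}\le C_\chi\mathbf R_{m,l}\qquad\text{for all }\chi\in C_c^\infty(\mathcal O\times[0,z_1)).
\]
We use the same convention for $L^2H_w^{\pm1}$. The loss $l'$ increases by a fixed amount, independent of $l$, at each of the finitely many steps below. We let $l_0\ge1$ be an upper bound for it. Commutators with $\chi\langle w\rangle^{l-l'}$ are of first order in $w$ and are treated like the terms containing $\mathbf b$ and $\mathbf c$.

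Products with $\Gamma^\gamma u$, where $|\gamma|\le11$, are always handled as follows. A function in $H^1_z$ is a multiplier on $H^s_z(\R_+)$ for $0\le s\le1$. If $|\gamma|\le9$, then $\Gamma^\gamma u$ is bounded in $L^\infty_{t,y}H^1_z$. If $|\gamma|\ge10$, it is bounded in $L^\infty_tL^2_yH^1_z$. In that case the other factor carries at least ten operators fewer, and we place it in $L^\infty_y$ at the cost of two $y$-derivatives.

\emph{Step 1. We have $f_{\alpha,j}\in L^2H^1_w$ for $o\le m$.} For $j=0$ this holds by the definition of $\mathbf R_{m,l}$. We use induction on $j$ and, for fixed $j\ge1$, on $|\alpha|$. The function
\[
(\partial_t+w\cdot\nabla_\xi-\partial_{w_3}^2-\mathbf g:\nabla_{w'}^2)f_{\alpha,j}
\]
is a sum of derivatives of $S$ and of terms of three kinds.
\begin{itemize}
\item The terms $\nabla_yf_{\alpha,j-1}$ lie in $L^2$. Indeed, the induction hypothesis applies to $\nabla_yf_{\alpha,\max(j-2,0)}$, whose order is at most $m$.
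\item Multiples of $\nabla_w^2f_{\beta,j}$ with $|\beta|<|\alpha|$ lie in $L^2H^{-1}_w$.
\item Multiples of $f_{\beta,i}$ and $\nabla_wf_{\beta,i}$ with $|\beta|\le|\alpha|$ and $i\le j$ lie in $L^2H_w^{-1}$, because $f_{\beta,i}\in L^2$.
\end{itemize}
The claim follows from the energy estimate for the localized mirror extension. To justify it, take the last $w'$-derivative as a difference quotient.

\emph{Step 2. Regularity in $(z,w_3)$.} We have $\K\Gamma_3=\Gamma_3\K-2\partial_{w_3}^2$, and the other derivatives commute with $\K$. So $\K f_{\alpha,j}-h_{\alpha,j}$ is a combination of terms $\partial_{w_3}^2f_{\beta,j}$ with fewer factors $\Gamma_3$. For $0\le s<3/2$ the mirror extension is bounded on $\mathbf H^s$, since $s/3<1/2$. For such $s$, Lemma \ref{LKol} and induction on the number of factors $\Gamma_3$ turn $\mathbf H^s$ bounds on the $h_{\alpha,j}$ into $\mathbf H^{s+2}$ bounds on the $f_{\alpha,j}$. Alternating this with \eqref{h}, we obtain in turn
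\[
\begin{array}{lll}
h_{\alpha,j}\in L^2,&f_{\alpha,j}\in\mathbf H^2&(o\le m-1),\\
h_{\alpha,j}\in\mathbf H^1,&f_{\alpha,j}\in\mathbf H^3&(o\le m-2),\\
h_{\alpha,j}\in\mathbf H^{7/5},&f_{\alpha,j}\in\mathbf H^{17/5}&(o\le m-3).
\end{array}
\]
Since $\mathbf H^{12/5}\subset H^{3/5}_zH^{3/5}_{w_3}$, these bounds, Step 1 and \eqref{h} also give
\begin{equation}\label{hfin}
\Gamma^\alpha h\in L^2_zH^1_{w_3}\quad(|\alpha|\le m-1),\qquad\Gamma^\alpha h\in H^{3/5}_zH^{3/5}_{w_3}\quad(|\alpha|\le m-4).
\end{equation}
In all these steps, $S$ carries at most eleven operators $\Gamma$ and $3/5$ of a $z$-derivative. Its contribution is therefore controlled by $|u|_\flat$ and $\delta$.

\emph{Step 3. Conclusion.} Take $(m,l)=(11,l_0)$. We have $\nabla_y^if\in\mathbf H^2\subset L^\infty_zL^2_{w_3}$ for $i\le2$. This proves the first claim.

Now take $(m,l)=(12,0)$ and put $g=\chi\langle w\rangle^{-l'}f$, with $l'$ a large even integer. Then $\K g$ satisfies \eqref{hfin} without cutoff or weight. Since $\sqrt M$ is the product of a Gaussian in $w'$ and a Gaussian in $w_3$, the functions $\chi a$ and $\chi b$ are finite sums of terms
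\[
\int\tilde\psi(\xi,w')\Big(\int\psi(w_3)\,g\dd w_3\Big)\dd w' .
\]
Here $\psi\in\mathcal S(\R)$, and $\tilde\psi$ is smooth in $\xi$ and rapidly decreasing in $w'$. For each $(y,w')$, we apply Lemma \ref{Lmom} to the derivatives of $g$ along $Z_0$ and $\partial_y$. By causality, the sources may be extended by zero for $t>T$.

Estimate \eqref{m2} bounds $\Gamma^\alpha\partial_z(a,b)$ in $L^2$ for $|\alpha|\le11$. Estimate \eqref{minf} bounds it in $L^2_{t,y}L^\infty_z$ for $|\alpha|\le8$, and hence in $L^2_tL^\infty_{y,z}$ for $|\alpha|\le6$. The tangential part of $\|\nabla(a,b)\|_{6,\infty}$ is controlled by Lemma \ref{Lcon}(i).
\end{proof}

\subsection{Conormal derivatives}
Let $l_\alpha=l_0(12-|\alpha|)$, and define
\[
\mathbf F=\sum_{|\alpha|\le12}\|\jv^{l_\alpha}Z^\alpha f\|_{L^2_\lambda H_\nu},\qquad\mathbf M=\mathbf F+\|f\|_{L^2_\lambda L^\infty_xL^2_v}+\|\N(a,b)\|_{L^2_\lambda}.
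\]

\begin{prop}\label{Pkin}
If $\sigma$ is small, then $\mathbf M<\infty$ and, for every $\eta>0$,
\begin{equation}\label{K1}
\mathbf M\le\eta\|\N(u)\|_{L^2_\lambda}+C_\eta\big(\|E(u)+E(f)\|_{L^2_\lambda}+\delta\big).
\end{equation}
Moreover,
\begin{equation}\label{K2}
\|\jv^{l_\alpha}Z^\gamma u\,Z^\beta f\|_{L^2_\lambda L^2}\lesssim\sigma\mathbf M\qquad(|\beta|+|\gamma|\le|\alpha|\le12).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Products.} If $|\gamma|\le9$, we put $Z^\gamma u$ in $L^\infty$. If $|\gamma|\in\{10,11\}$, then $|\beta|\le2$. Near the wall we put $Z^\gamma u$ in $L^2_yL^\infty_z$ and $Z^\beta f$ in $L^\infty_yL^2_{z,w}$, and inside we use $L^2_x$ and $L^\infty_xL^2_v$. This costs two more derivatives of $f$. If $|\gamma|=12$, then $|\beta|=l_\alpha=0$, and we use $\|f\|_{L^\infty_xL^2_v}$. This proves \eqref{K2}.

\emph{Step 2. Commutators.} A direct computation gives
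\[
[v\cdot\nabla_x,Z_i]=\big((v\otimes v):\nabla^2\zeta_i\big)\cdot\nabla_v .
\]
Hence $[\Pp,Z_i]$ has the form $\mathcal C=c(x):\nabla_v^2+Q_1\cdot\nabla_v+Q_2$. Here $Q_1,Q_2$ are smooth in $x$ and polynomial of degree at most two in $v$. This class of operators is stable under commutation with the $Z_i$, and
\[
\|\jv^l\mathcal Cg\|_{H^*_\nu}\lesssim\|\jv^{l+1}g\|_\nu .
\]
The same stability holds for operators $\D'=c(x)\nabla_v+c'(x)v$, which map $L^2$ into $H^*_\nu$, with any polynomial weight. Thus, formally,
\begin{equation}\label{comm}
(\Pp-u\cdot\D)Z^\alpha f=Z^\alpha S+\sum_{|\beta|<|\alpha|}\mathcal C_\beta Z^\beta f+\sum_{\substack{|\beta|+|\gamma|\le|\alpha|\\|\beta|<|\alpha|}}Z^\gamma u\cdot\D'_{\beta\gamma}Z^\beta f .
\end{equation}

To justify this, suppose that $(\Pp-u\cdot\D)g=\tilde S$ with $\jv^{l+1}g\in L^2_tH_\nu$ and $\jv^lZ_i\tilde S\in L^2_tH_\nu^*$. Let $g^s$ be the composition of $g$ with the flow of $Z_i$, where $s<0$. The flow preserves specular test functions. Also, $v\cdot\nabla_xg^s-(v\cdot\nabla_xg)^s=D^2X_s(v,v)\cdot(\nabla_vg)^s$ contains no $x$-derivative. Therefore $(g^s-g)/s$ solves the same equation with a source that stays bounded in $\jv^{-l}L^2_tH^*_\nu$ as $s\to0$. By Lemma \ref{LW}(iii), $Z_ig\in\mathcal W$ solves the differentiated equation, and $\jv^lZ_ig\in L^2_tH_\nu$.

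We apply this inductively to $g=Z^\alpha f$. Up to order $11$, the products in Step 1 involve only derivatives of $f$ that are already controlled. Lemma \ref{Lnor} then gives $f\in L^2_tL^\infty_xL^2_v$, which allows us to reach order $12$. Hence \eqref{comm} holds, and by Lemma \ref{Lnor} again,
\begin{equation}\label{K3}
\mathbf M\lesssim\mathbf F+\big\||u|_\flat\big\|_{L^2_\lambda}+\delta<\infty .
\end{equation}

\emph{Step 3. Energy and compactness.} Put
\[
\mathbf F_0=\sum_{|\alpha|\le12}\|\jv^{l_\alpha}Z^\alpha f\|_{L^2_\lambda L^2},\qquad\mathbf S=\|\N(u)\|_{L^2_\lambda}+\delta .
\]
Apply \eqref{wen} to \eqref{comm} with $l=l_\alpha$, and integrate against $e^{2\lambda t}$. The terms $\mathcal C_\beta Z^\beta f$ are controlled by induction on $|\alpha|$, because $l_\beta\ge l_\alpha+1$. The term $Z^\alpha S$ is paired in $L^2$. We obtain
\begin{equation}\label{K4}
\mathbf F^2\lesssim\mathbf F_0^2+\mathbf F_0\mathbf S+\sigma^2\mathbf M^2 .
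\end{equation}

The region $|v|>L$ contributes at most $\mathbf F/L$ to $\mathbf F_0$. On $\Omega\times B_L$, \eqref{hypo} and \eqref{comm} bound $Z^\alpha f$ in $L^2_\lambda H^{1/3}$ by $C_L(\mathbf M+\mathbf S)$. Also, $\|Z^\alpha f\|_{H^{-12}(\Omega\times B_L)}\le C_LE(f)$. Ehrling's lemma, applied at each time, gives for every $\eta'>0$
\begin{equation}\label{K5}
\mathbf F_0\le\eta'(\mathbf M+\mathbf S)+C_{\eta'}\|E(f)\|_{L^2_\lambda}.
\end{equation}
We insert \eqref{K4}, \eqref{K5} and Lemma \ref{Lcon}(ii) into \eqref{K3}. For small $\sigma$ and $\eta'$, Young's inequality yields \eqref{K1}.
\end{proof}

\section{Uniform global well-posedness}

\subsection{The linearized gas equations}
Let $D=\mu^2/\bar\rho$, which is bounded below by a positive constant. Consider
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\tilde A(\partial_tq+\tilde u\cdot\nabla q)+\e^{-1}\dv(\bar\rho u)=g_1+g_1^0,\\
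&\partial_tu+\tilde u\cdot\nabla u+\e^{-1}\nabla q+Du=g_2+g_2^0,\qquad u\cdot n|_{\partial\Omega}=0,
\end{aligned}\right.
\end{equation}
where $\tilde A=A(x,\e\tilde q)$, $\tilde u\cdot n=0$ and $\sup_t\N(\tilde q,\tilde u)\le\sigma$. All functions vanish for $t\le-1$. We assume that $\N(g)$ and $\N(g^0)$ are integrable on $(-\infty,T)$, and that $g^0=0$ for $t>t_0$, where $t_0\in\{-1,0\}$.

\begin{lem}\label{Lgas}
If $\sigma$ is small, then \eqref{lin} has a unique solution with $\N(U)\in L^\infty(-\infty,T)$. For $t>t_0$ and $k\le12$, the function $U_k=Z_0^kU$ satisfies
\begin{equation}\label{F1}
\frac12\ddt\int_\Omega(\tilde Aq_k^2+\bar\rho|u_k|^2)\dd x+\|\mu u_k\|^2=(Z_0^kg_1,q_k)+(\bar\rho Z_0^kg_2,u_k)+O\big(\sigma\N(U)\|U_k\|\big).
\end{equation}
There is $c_0>0$ such that, for $t>t_0$,
\begin{equation}\label{F2}
\N(U)(t)\lesssim e^{-c_0t}\sup_{s\le t_0}\N(U)(s)+E(U)(t)+\int_{-\infty}^te^{-c_0(t-s)}\big(E(U)+\N(g)\big)\dd s .
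\end{equation}
\end{lem}

\begin{proof}
We first prove the estimates for a solution with $\N(U)\in L^\infty_t$.

\emph{Step 1. Time derivatives.} The operator $Z_0$ commutes with the singular terms and with the boundary condition. The commutator $[Z_0^k,\tilde A]\partial_tq$ is a sum of terms $(\e^{-1}Z_0^i\tilde A)Z_0^{k-i+1}q$ with $i\ge1$. These terms and the convective commutators are $O(\sigma\N(U))$ in $L^2$. The functions $\partial_t\tilde A$, $\dv(\tilde A\tilde u)$ and $\dv(\bar\rho\tilde u)$ are $O(\sigma)$.

Multiply the differentiated equations by $q_k$ and $\bar\rho u_k$. The singular terms add up to $\e^{-1}\int\dv(\bar\rho q_ku_k)\dd x=0$, and \eqref{F1} follows. For $k=12$, we carry out this computation on time difference quotients of $U_{11}\in H^1_{t,x}$ and pass to the limit.

\emph{Step 2. Reduction to the vorticity.} Put $\omega=\curl u$ and $|\varphi|_\sharp=\|\varphi\|_{11}+\|\varphi\|_{6,\infty}$. For $t>t_0$, \eqref{lin} gives
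\begin{equation}\label{ell}
\nabla q=-Z_0u-\e Du+r_1,\qquad\dv(\bar\rho u)=-A(x,0)Z_0q+r_2,
\end{equation}
with $|r_1|_\sharp+|r_2|_\sharp\lesssim\sigma\N(U)+\e|g|_\sharp$.

Consider a derivative of $U$ with $j$ spatial fields and $k$ factors $Z_0$, where $j+k\le11$. By \eqref{ell} and Lemma \ref{Lcon}(iv), its $H^1$ norm is bounded by $\|(\omega,r_1,r_2)\|_{11}$ and by $L^2$ norms of derivatives with at most $j$ spatial fields and $k+1$ factors $Z_0$. Induction on $j$ gives
\[
\|U\|_{12}+\|\nabla U\|_{11}\lesssim E(U)+\|(\omega,r_1,r_2)\|_{11}.
\]
The left-hand side controls $\|U\|_{7,\infty}$. Pointwise, $\nabla u$ is a combination of $\dv u$, $\omega$ and the $Z_iu$ with smooth coefficients. Hence \eqref{ell} also controls $\|\nabla U\|_{6,\infty}$. Finally, $|g|_\sharp+|Z_0g|_\sharp\lesssim\N(g)$, so $\e|g(t)|_\sharp\lesssim\int_{t-1}^t\N(g)\dd s$. For small $\sigma$ we conclude that
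\begin{equation}\label{F3}
\N(U)(t)\lesssim E(U)(t)+|\omega(t)|_\sharp+\int_{t-1}^t\N(g)\dd s .
\end{equation}

\emph{Step 3. The vorticity.} For $t>t_0$ we have the nonsingular equation
\[
(\partial_t+\tilde u\cdot\nabla+D)\omega=\curl g_2-\nabla D\times u-\sum_j\nabla\tilde u_j\times\partial_ju .
\]
The $|\cdot|_\sharp$ norm of the right-hand side is at most $C(\N(g)+|u|_\flat+\sigma\N(U))$.

By Lemma \ref{Lcon}(iii), $[Z^\alpha,\tilde u\cdot\nabla]\omega$ is a sum of smooth multiples of $Z^\beta\tilde u^iZ^\gamma\omega$, with $|\beta|+|\gamma|\le|\alpha|+1$ and $|\beta|,|\gamma|\le|\alpha|$. If $|\alpha|\le11$, one of the two factors has order at most six. So this commutator is $O(\sigma|\omega|_\sharp)$ in $L^2$ for $|\alpha|\le11$, and in $L^\infty$ for $|\alpha|\le6$. The commutator $[Z^\alpha,D]\omega$ has order less than $|\alpha|$.

We integrate along the flow of $\tilde u$, which preserves $\Omega$ and has Jacobian $e^{O(\sigma)(t-s)}$. Induction on $|\alpha|$ gives, for some $c_0>0$,
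\[
|\omega(t)|_\sharp\lesssim e^{-2c_0t}\sup_{s\le t_0}\N(U)(s)+\int_{t_0}^te^{-2c_0(t-s)}\big(\N(g)+|u|_\flat+\sigma\N(U)\big)\dd s .
\]
Insert this into \eqref{F3} and apply Lemma \ref{Lcon}(ii) with small $\eta$. Gronwall's lemma gives \eqref{F2}.

\emph{Step 4. Existence.} Suppose first that the coefficients and sources are smooth. The system is symmetric hyperbolic, its boundary matrix has constant rank two, and the boundary condition is maximal nonnegative. For such a problem with smooth sources vanishing in the past, Rauch's theorem \cite{Ra} gives a unique $L^2$ solution, all of whose conormal derivatives lie in $C_tL^2$. By the equations, $\nabla q$ and $\dv u$ have the same regularity.

Express $\nabla u$ through $\omega$, $\dv u$ and the $Z_iu$. The vorticity equation becomes a linear transport system for $\omega$, whose source involves only quantities already controlled. It shows that all $Z^\alpha\omega$ lie in $L^\infty_tL^2$. Sobolev's embedding then bounds $U$, $\nabla q$ and $\dv u$, with their conormal derivatives, in $L^\infty$. The transport system does the same for $\omega$. Thus $\N(U)\in L^\infty_t$.

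In general, we approximate the coefficients and sources by smooth ones. In each chart, extend the normal component of $\tilde u$ oddly in $z$ and all other functions evenly. Then mollify with a kernel that is even in $z$ and causal in $t$. This preserves $\tilde u\cdot n=0$ and increases the norms by at most a fixed factor. Now apply \eqref{F1} and \eqref{F2} with $t_0=-1$ and with $g+g^0$ in place of $g$. They bound $\sup_t\N(U)$ uniformly along the approximation, and we pass to the weak limit. Uniqueness follows from the $L^2$ energy estimate.
\end{proof}

The gas equations in \eqref{A1} have the form \eqref{lin}, with $(\tilde q,\tilde u)=U$ and
\[
g=g(U,f):=\big(q\,u\cdot B,\ G/\rho+Du\big).
\]
If $\N(U)\le\sigma$, then Lemma \ref{Lcon}(i) gives
\begin{equation}\label{g}
\N(g_1)+\N(g_2-\mu b/\bar\rho)\lesssim\sigma\big(\N(U)+\N(a,b)\big).
\end{equation}

\subsection{Uniform global a priori estimates}
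We first extend the data to negative times. Let $\chi$ be smooth, equal to $1$ near $0$, and equal to $0$ on $(-\infty,-1]$. For $t\le0$ put
\begin{equation}\label{past}
U=\chi\Big(\frac t\e\Big)\sum_{k=0}^{13}\frac{(t/\e)^k}{k!}U^{(k)},\qquad f=\chi(t)f_0+\chi\Big(\frac t\e\Big)\sum_{k=1}^{13}\frac{(t/\e)^k}{k!}f^{(k)} .
\end{equation}
These functions satisfy the boundary conditions. By \eqref{A1}, $U^{(k)}=O(\delta)$, and $f^{(k)}=O(\e\delta)$ for $k\ge1$. Each step in $k$ costs at most two derivatives and two powers of $\jv$.

Let $g^0$ and $S_0$ be the residuals of \eqref{past} in the gas and kinetic equations, extended by zero for $t>0$. Their time derivatives of order at most $12$ vanish at $t=0$. If $s_0$ is large, then $\N(g^0)\in L^1_t$, and \eqref{S0} holds uniformly in $\e$. The size of $g^0$ will play no role.

From now on, a \emph{solution on $(-\infty,T]$} means a solution of \eqref{A1} with these additional sources which equals \eqref{past} for $t\le0$. In this subsection we assume that
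\begin{equation}\label{boot}
\sup_{t\le T}\N(U)(t)\le\sigma .
\end{equation}
The identities \eqref{cons} persist for $t\ge0$. To see this, test the kinetic equation with $\mu\sqrt M$ and $\mu\zeta\cdot v\sqrt M$, test the gas equations with $1$ and $\zeta$, and use \eqref{H}. Put
\[
\mathcal E=E(U)+E(f),\qquad\Theta=\sigma\big(\N(U)+\N(a,b)\big)+E(uf).
\]

\begin{lem}\label{Lhyp}
There is a functional $\mathcal H\sim\mathcal E^2$ such that $\ddt\mathcal H+c\,\mathcal E^2\lesssim\Theta^2$ on $(0,T)$.
\end{lem}

\begin{proof}
Fix $k\le12$. A subscript $k$ denotes the application of $Z_0^k$. We have
\[
\Pp f_k=\mu u_k\cdot v\sqrt M+\Sigma,\qquad\Sigma=\D\cdot Z_0^k(uf).
\]
The source satisfies $\|\Sigma\|_{H^*_\nu}\lesssim\Theta$ and $\int\sqrt M\,\Sigma\dd v=0$. Put
\[
\mathfrak D=\|b_k-\mu u_k\|+\|(\mathbf I-\mathbf P)f_k\|_\nu .
\]
Add the kinetic energy identity to \eqref{F1}. By \eqref{coer} and \eqref{g}, the drag terms form the square $\|b_k-\mu u_k\|^2$. Hence
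\begin{equation}\label{H0}
\ddt\Big(\int_\Omega(Aq_k^2+\bar\rho|u_k|^2)\dd x+\|f_k\|^2\Big)+c\mathfrak D^2\lesssim\Theta\big(\mathfrak D+\|(U_k,f_k)\|\big).
\end{equation}
Since $\|u_k\|\lesssim\|b_k\|+\mathfrak D$, it remains to recover $b_k$, $a_k$ and $q_k$.

Let $\varphi$ be specular and equal to $\sqrt M$ times a polynomial in $v$, with coefficients in $L^2_tH^1_x\cap H^1_tL^2_x$. By Lemma \ref{LW}(ii),
\begin{equation}\label{test}
\ddt(f_k,\varphi)=(f_k,\partial_t\varphi+\mathcal T\varphi+\mathcal L\varphi)+(\mu u_k\cdot v\sqrt M+\Sigma,\varphi).
\end{equation}
We shall use that $\mathcal T(\mu\sqrt M)=0$.

\emph{The momentum.} Put $\Xi=(\mu+\bar\rho/\mu)b_k$, and let $\Pi$ be the $L^2$ projection onto $\mathcal R_\Omega$. Conservation of angular momentum gives $\|\Pi(\bar\rho u_k+\mu b_k)\|\lesssim\Theta$. Therefore $\|\Pi\Xi\|\lesssim\mathfrak D+\Theta$.

Let $W$ be given by Lemma \ref{LLame} with right-hand side $\Xi-\Pi\Xi$. For $W'\in V$, the function $W'\cdot v\sqrt M$ is specular. Thus \eqref{test} bounds $\partial_t\Xi$ in the dual of $V$, and Korn's inequality gives
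\[
\|\partial_tW\|_{H^1}\lesssim\|(a_k,b_k)\|+\mathfrak D+\Theta .
\]
The function $\varphi_b=\mu^{-1}(v\otimes v-{\rm Id}):\nabla^sW\sqrt M$ is specular, because $(\nabla^sW)n\parallel n$. It satisfies $\mathbf P\varphi_b=0$ and $\mathcal L\varphi_b=-2\varphi_b$. Computing Gaussian moments, we find
\[
(\mathbf Pf_k,\mathcal T\varphi_b)=2(\mu^{-1}b_k,\dv\nabla^sW)=-2(\mu^{-1}b_k,\Xi-\Pi\Xi).
\]
Hence $I_b=(f_k,\varphi_b)$ satisfies
\begin{equation}\label{Hb}
\ddt I_b+c\|b_k\|^2\lesssim\mathfrak D^2+\mathfrak D\|a_k\|+\Theta^2 .
\end{equation}

\emph{The particle density.} Since $\int\mu a_k\dd x=0$, we can solve $-\Delta\psi=\mu a_k$ with $\partial_n\psi=0$. The equation $\partial_t(\mu a_k)+\dv(\mu b_k)=0$ holds with zero flux, so $\|\nabla\partial_t\psi\|\lesssim\|b_k\|$. The function $\varphi_a=\mu^{-1}\nabla\psi\cdot v\sqrt M$ is specular, and
\[
(\mathbf Pf_k,\mathcal T\varphi_a)=(\mu^{-1}a_k,\Delta\psi)=-\|a_k\|^2 .
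\]
Hence $I_a=(f_k,\varphi_a)$ satisfies
\begin{equation}\label{Ha}
\ddt I_a+c\|a_k\|^2\lesssim\|b_k\|^2+\mathfrak D^2+\Theta^2 .
\end{equation}

\emph{The acoustic variable.} The function $\varrho=(\rho-\bar\rho)/\e$ has mean zero and satisfies $\e\partial_t\varrho+\dv(\rho u)=0$. Moreover, $\partial_sR(x,0)>0$ and
\[
\|\varrho_k-\partial_sR(x,0)q_k\|\lesssim\sigma E(q)\lesssim\Theta .
\]
Solve $-\Delta\psi=\varrho_k$ with $\partial_n\psi=0$. Then $\|\e\nabla\partial_t\psi\|\lesssim\|u_k\|+\Theta$. Test the equation for $u_k$ with $\e\nabla\psi$. The pressure term becomes $(q_k,\varrho_k)$. After an integration by parts, the convection term is $O(\sigma\|u_k\|\|\varrho_k\|)$. Hence $I_q=\e(u_k,\nabla\psi)$ satisfies
\begin{equation}\label{Hq}
\ddt I_q+c\|q_k\|^2\lesssim\|b_k\|^2+\mathfrak D^2+\Theta^2 .
\end{equation}

The three functionals are $O(\mathcal E^2)$. We add $\tau_1(I_b+\tau_2I_a+\tau_2I_q)$ to the energy in \eqref{H0} and sum over $k$. Choosing first $\tau_2$ and then $\tau_1$ small proves the lemma.
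\end{proof}

\begin{prop}\label{Papriori}
There are $\sigma,\lambda,C_0>0$ such that every solution on $(-\infty,T]$ satisfying \eqref{boot} obeys
\begin{equation}\label{AP}
\sup_{t\le T}e^{\lambda t}\big(\N(U)+E(f)\big)(t)+\|\N(U)\|_{L^2_\lambda}+\mathbf M\le C_0\delta .
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda\le c_0/2$, and put $\mathbf N=\|\N(U)\|_{L^2_\lambda}$ and $\mathbf E=\|\mathcal E\|_{L^2_\lambda}$. For $t\le0$ we have $\N(U)+\mathcal E\lesssim\delta$. Estimates \eqref{F2}, with $t_0=0$, and \eqref{g} give
\[
\mathbf N\lesssim\delta+\mathbf E+\mathbf M+\sigma\mathbf N .
\]
On the other hand, \eqref{K1} gives $\mathbf M\le\eta\mathbf N+C_\eta(\mathbf E+\delta)$. For small $\eta$ and $\sigma$ it follows that
\begin{equation}\label{NM}
\mathbf N+\mathbf M\lesssim\mathbf E+\delta .
\end{equation}
By \eqref{K2}, $\|\Theta\|_{L^2_\lambda}\lesssim\sigma(\mathbf N+\mathbf M)$. For small $\lambda$, Lemma \ref{Lhyp} therefore yields
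\[
\sup_{t\le T}e^{\lambda t}\mathcal E(t)+\mathbf E\lesssim\delta+\sigma(\mathbf N+\mathbf M).
\]
Together with \eqref{NM}, this bounds all these quantities by $C\delta$, provided that $\sigma$ is small. Finally, \eqref{F2} and the Cauchy--Schwarz inequality give the pointwise bound on $e^{\lambda t}\N(U)$.
\end{proof}

\subsection{Proof of uniform global well-posedness}

\begin{proof}[Proof of Theorem \ref{Th1}]
Suppose that a solution satisfying \eqref{boot} exists on $(-\infty,T]$. For $T=0$ this is true by \eqref{past}. We extend it to $(-\infty,T+1]$. All constants below are independent of $T$ and $\e$.

\emph{The iteration.} Let $U^0=U$ for $t\le T$. For $t>T$ put
\[
U^0(t)=\sum_{i=1}^{13}c_iU\big(T-i(t-T)\big),\qquad\text{where }\sum_ic_i(-i)^k=1\ \text{ for }0\le k\le12 .
\]
By \eqref{AP}, $\sup_t\N(U^0)\lesssim\delta$. Given $U^j$ with $\sup_t\N(U^j)\le\sigma$, let $f^j$ solve \eqref{kin} with $u=u^j$. Then let $U^{j+1}$ solve \eqref{lin} with coefficients $U^j$ and source $g(U^j,f^j)+g^0$. By uniqueness for these linear problems, all iterates coincide with $(U,f)$ for $t\le T$.

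\emph{Uniform bounds.} Let $\mathbf M^j(t)$ be the norm $\mathbf M$ of $f^j$ on $(-\infty,t)$, with $\lambda=0$. The energy estimate for $Z_0^kf^j$ on $[T,t]$, together with \eqref{AP} and \eqref{K2}, gives
\[
E(f^j)(t)^2\lesssim\delta^2+\int_T^t\N(U^j)^2\dd s+\sigma^2\mathbf M^j(t)^2 .
\]
By \eqref{K1}, we deduce that $\mathbf M^j(t)^2\lesssim\delta^2+\int_T^t\N(U^j)^2\dd s$. Now integrate \eqref{F1} from $T$, and use \eqref{F2}, \eqref{g} and Gronwall's lemma. This gives
\[
\N(U^{j+1})(t)^2\le C_1\delta^2+C_1\int_T^t\N(U^j)^2\dd s\qquad(T\le t\le T+1).
\]
By induction, $\N(U^j)(t)^2\le C_2\delta^2e^{C_1(t-T)}\le\sigma^2$ for all $j$, if $\delta_0$ is small.

\emph{Convergence.} Put $d_j(t)=\sup_{s\le t}\|(U^j-U^{j-1})(s)\|$. We have
\[
(\Pp-u^j\cdot\D)(f^j-f^{j-1})=(u^j-u^{j-1})\cdot\big(\D f^{j-1}+\mu v\sqrt M\big).
\]
Since $f^{j-1}$ is bounded in $L^2_tL^\infty_xL^2_v$, this gives $\|(f^j-f^{j-1})(t)\|\lesssim d_j(t)$. The functions $Z_0U^j$ and $\nabla U^j$ are bounded, and the moments are bounded in $L^2_tL^\infty$. So the $L^2$ estimate for $U^{j+1}-U^j$ gives
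\[
d_{j+1}(t)^2\lesssim\int_T^td_j(s)^2\dd s .
\]
Hence $\sum_jd_j(T+1)<\infty$. The iterates converge to a solution on $(-\infty,T+1]$ that satisfies \eqref{boot}.

By induction on $T$, the solution is global. Proposition \ref{Papriori} gives \eqref{T1} and \eqref{T2}. The same difference estimates prove uniqueness, because they need the $L^2_tL^\infty_xL^2_v$ bound for only one of the two solutions. Finally, $\tilde f=\mu\sqrt M+f$ solves $(\Pp-u\cdot\D)\tilde f=0$ for $t>0$. Testing with $\min(\tilde f,0)$ and using Lemma \ref{LW}(ii) shows that $F\ge0$.
\end{proof}

\section{Anelastic limit of the compressible Euler--VFP system}

\subsection{Proof of the convergence in Theorem \ref{Th2}}
Put $\omega^\e=\curl u^\e=\curl\mathbb Pu^\e$. Since $\mathbb P$ annihilates gradients,
\begin{equation}\label{proj}
\partial_t\mathbb Pu^\e=\mathbb P\big(G^\e/\rho^\e-\omega^\e\times u^\e\big).
\end{equation}
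By \eqref{AP}, $\mathbb Pu^\e$ is bounded in $L^\infty_tH^1\cap W^{1,\infty}_tL^2$ and decays exponentially, uniformly in $\e$. Hence a subsequence converges in $L^\infty(\R_+;L^2)$ to some $u$. The vorticities $\omega^\e$ are bounded in $L^\infty_tH^1_{\rm loc}$ and in $L^\infty_{t,x}$. So they converge strongly in $L^2_{t,x}$ to $\curl u$.

The equation $\dv(\bar\rho u^\e)=-\e\big(\partial_t\varrho^\e+\dv(\varrho^\e u^\e)\big)$ shows that every weak limit of $u^\e$ lies in the range of $\mathbb P$. Thus $u^\e\rightharpoonup u$.

By \eqref{hypo}, $f^\e$ is bounded in $L^2_tH^{1/3}(\Omega\times B_L)$. Its time derivative is bounded in $L^2_tH^{-2}(\Omega\times B_L)$. Estimate \eqref{T2} controls the tails in $t$ and $v$. By the Aubin--Lions lemma, a further subsequence converges strongly in $L^2(\R_+;L^2_{x,v})$ to some $f$.

Each product in \eqref{proj} and in the kinetic equation has at most one factor that converges only weakly. Therefore $(u,f)$ solves \eqref{A2} with data $(u_0,f_0)$, and it inherits \eqref{T1} and \eqref{T2}. The $L^2$ difference estimate of Section 4.3 gives uniqueness for \eqref{A2}. Hence the whole family converges.

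\subsection{Proof of the error estimate}
Normalize $\pi$ to have mean zero. Then $\nabla\pi=({\rm Id}-\mathbb P)(G/\bar\rho-u\cdot\nabla u)$, so
\[
\|\pi\|_{H^1}+\|\partial_tu\|\lesssim e^{-\lambda t}.
\]
For $\phi\in L^2$ of mean zero, solve $-\dv(\bar\rho\nabla\psi)=\phi$ with $\partial_n\psi=0$. Then
\[
(\pi,\phi)=(G,\nabla\psi)+(\bar\rho u\otimes u,\nabla^2\psi).
\]
We differentiate this identity in time. As in the proof of Lemma \ref{Lhyp}, $\partial_t(\mu b)$ is $O(e^{-\lambda t})$ in the dual of $V$, and $\nabla\psi\in V$. Moreover, $(\partial_t(\mu a),u\cdot\nabla\psi)=(\mu b,\nabla(u\cdot\nabla\psi))$. It follows that
\begin{equation}\label{pit}
\|\partial_t\pi\|\lesssim e^{-\lambda t}\big(1+\|a\|_{L^\infty}\big)\in L^1(\R_+).
\end{equation}

Following \cite{LNZ}, we correct the acoustic variable by the limit pressure. Put
\[
\dot q=q^\e-\e\pi,\qquad\dot u=u^\e-u,\qquad\dot f=f^\e-f,\qquad D_t=\partial_t+u^\e\cdot\nabla .
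\]
Let $\dot a,\dot b$ be the moments of $\dot f$. Then
\begin{align*}
AD_t\dot q+\e^{-1}\dv(\bar\rho\dot u)&=(\dot q+\e\pi)\,u^\e\cdot B-\e AD_t\pi,\\
\bar\rho D_t\dot u+\e^{-1}\bar\rho\nabla\dot q&=\mu(\dot b-\mu\dot u)-\mu(\dot au^\e+a\dot u)-\bar\rho\,\dot u\cdot\nabla u+(\bar\rho/\rho^\e-1)G^\e,\\
\Pp\dot f&=\mu\dot u\cdot v\sqrt M+u^\e\cdot\D\dot f+\dot u\cdot\D f .
\end{align*}
Let $\mathcal X=\int_\Omega(A\dot q^2+\bar\rho|\dot u|^2)\dd x+\|\dot f\|^2$. In the energy identity, the singular terms cancel. The linear terms produce the dissipation $\|\dot b-\mu\dot u\|^2+\lambda_0\|(\mathbf I-\mathbf P)\dot f\|_\nu^2$. We use it to absorb the microscopic part of the terms containing $\D$. Since $\bar\rho/\rho^\e-1=O(\e)$, we obtain
\[
\ddt\mathcal X\lesssim(m_1+m_1^2)\mathcal X+\e\,m_2\,\mathcal X^{1/2},
\]
where
\[
m_1=\N(U^\e)+\|\nabla u\|_{L^\infty}+\|f\|_{L^\infty_xL^2_v},\qquad m_2=\|\partial_t\pi\|+\|\pi\|_{H^1}+\|G^\e\| .
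\]
By \eqref{AP} and \eqref{pit}, the functions $m_1$, $m_1^2$ and $m_2$ are integrable on $\R_+$, uniformly in $\e$. Gronwall's lemma gives $\sup_t\mathcal X(t)^{1/2}\lesssim\mathcal X(0)^{1/2}+\e$. Since $\sup_t\|\pi\|\lesssim1$, this proves \eqref{T3} and completes the proof of Theorem \ref{Th2}.\qed

\end{document}
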